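# A short proof of the noncommutative main conjecture for totally real fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Ritter–Weiss and Kakde: the main conjecture of noncommutative Iwasawa theory holds for totally real $p$-adic Lie extensions with $p$ odd and $\mu=0$. The congruences in the earlier proofs are replaced by one linear condition, membership of a Burnside ring. Determinants and abelian $p$-adic zeta functions satisfy this condition by counting arguments. An induction using only the ordinary $p$-adic logarithm shows that it characterises determinants.

## 1. Introduction

### The theorem

Fix an odd prime $p$ and an isomorphism $\overline{\mathbb Q}_p\cong\mathbb C$. Let $F$ be a totally real number field and $\Sigma$ a finite set of finite primes of $F$. Let $F_\infty/F$ be a totally real Galois extension, unramified outside $\Sigma$ and containing the cyclotomic $\mathbb Z_p$-extension $F^{\rm cyc}$, whose group $\mathcal G$ is a $p$-adic Lie group. Put $H=\mathrm{Gal}(F_\infty/F^{\rm cyc})$ and $\Gamma=\mathcal G/H$. Let $\kappa$ be the cyclotomic character.

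Write $\Lambda(G)=\mathbb Z_p[[G]]$ for a profinite group $G$, and $\Lambda=\Lambda(\mathcal G)$. Let $S$ be the set of $s\in\Lambda$ such that $\Lambda/\Lambda s$ is finitely generated over $\Lambda(H)$. The complex
$$\mathcal C=\mathcal C(F_\infty/F)=R\mathrm{Hom}\big(R\Gamma_{\text{ét}}(\mathcal O_{F_\infty}[1/\Sigma],\mathbb Q_p/\mathbb Z_p),\mathbb Q_p/\mathbb Z_p\big)$$
has cohomology $\mathbb Z_p$ in degree $0$ and $X(F_\infty)$ in degree $-1$. Here $X(L)$ is the Galois group of the maximal abelian pro-$p$ extension of $L$ unramified outside $\Sigma$. The *hypothesis $\mu=0$* says that $X(F_\infty^{H'})$ is finitely generated over $\mathbb Z_p$ for some open pro-$p$ subgroup $H'$ of $H$.

Let $K_1'(\Lambda_S)$ be the quotient of $K_1(\Lambda_S)$ by the image of $\varprojlim SK_1(\mathbb Z_p[G])$, where $G$ runs over the finite quotients of $\mathcal G$. Let $\rho:\mathcal G\to GL_n(\mathcal O)$ be continuous, with $\mathcal O$ the integers of a finite extension of $\mathbb Q_p$. The value $\xi(\rho)\in\overline{\mathbb Q}_p\cup\{\infty\}$ of $\xi\in K_1'(\Lambda_S)$ is obtained by applying $g\mapsto\rho(g)\bar g$, taking the determinant in $\mathrm{Frac}\,\mathcal O[[\Gamma]]$, and evaluating at the trivial character of $\Gamma$.

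**Theorem 1.** *Assume $\mu=0$. There is a unique $\zeta\in K_1'(\Lambda_S)$ such that $\partial\zeta=-[\mathcal C]$ in $K_0(\Lambda,\Lambda_S)$ and*
$$\zeta(\rho\kappa^r)=L_\Sigma(\rho,1-r)$$
*for all Artin characters $\rho$ of $\mathcal G$ and all positive multiples $r$ of $[F_\infty(\mu_p):F_\infty]$.*

### Previous proofs

Theorem 1 is the main theorem of Kakde [Ka]. Ritter and Weiss [RW3] independently proved the one-dimensional case at the end of a long series of papers, and Burns [Bu] deduced the general case from it. Schneider and Venjakob [SV] reworked the algebraic part of Kakde's proof, and Venjakob [Ve] compared the two approaches. I know of no other proof. Johnston and Nickel [JN] remove the hypothesis $\mu=0$ when $\mathcal G$ is one-dimensional with abelian Sylow $p$-subgroup. The stronger uniqueness question studied in [RW4] is not part of Theorem 1.

Both proofs use the Oliver–Taylor integral logarithm, extended to the $p$-adic completion of $\Lambda_S$, and must control its kernel and cokernel. Kakde describes $K_1'$ by four families of conditions. He verifies the last of these, a multiplicative congruence, by combining several additive congruences over an auxiliary extension. Ritter and Weiss prove a torsion congruence and Möbius–Wall congruences, and then show that a logarithmic pseudomeasure is integral.

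### What is new

The new result is Theorem 4. For every finite group $G$ it describes $\mathrm{Det}(\mathbb Z_p[G]^\times)$ in terms of a ring $B$ built from finite sets with a group action. The nonconstant coefficients of Eisenstein series count fixed points in such sets, so the abelian zeta functions satisfy the required condition directly (Proposition 5).

The resulting proof of Theorem 1 does not use:

- the integral logarithm, or the completion of $\Lambda_S$;
- the Higman–Wall theorem on torsion in $K_1$, or any computation of $SK_1$;
- Dress induction or the Galois descent theorems for $K_1$;
- Möbius functions, multiplicative congruences between zeta functions, or an auxiliary extension.

Once the abelian zeta functions are given, the $q$-expansion principle is applied once, and only to elliptic modular forms.

Several ideas are borrowed. Correcting a characteristic element by a unit is the strategy of Burns and Kato. Restricting Eisenstein series to the diagonal was introduced into this problem by Kato and by Ritter–Weiss [RW2]. The ring $B$ is a generalised Burnside ring of the kind studied in [Bo]. Lemma 3 refines the Möbius–Wall congruence of [RW3], whose proof also lets a group act on the terms of a determinant. Induction over central subgroups of exponent $p$ occurs in [RW3], and the use of central commutators goes back to Oliver and Taylor [Ol, Ch. 6].

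## 2. Quoted results

We use the following results, all of which predate both earlier proofs.

**(K) Formalities** [CFKSV, §§2–4], [FK, §1]. The set $S$ is an Ore set of non-zero-divisors. A finitely generated $\Lambda$-module is $S$-torsion if and only if it is finitely generated over $\Lambda(H)$. The sequence
$$K_1(\Lambda)\to K_1(\Lambda_S)\xrightarrow{\partial}K_0(\Lambda,\Lambda_S)\to K_0(\Lambda)$$
is exact. The ring $\Lambda_S$ is semilocal, so $\Lambda_S^\times$ maps onto $K_1(\Lambda_S)$. We have $K_1(\Lambda)=\varprojlim K_1(\mathbb Z_p[G])$. The complex $\mathcal C$ is perfect, and
$$\Lambda(U/N)\otimes^L_{\Lambda(U)}\mathcal C\cong\mathcal C(F_\infty^N/F_\infty^U)$$
for $U$ open in $\mathcal G$ and $N\le H\cap U$ closed and normal in $U$.

In the next three statements $K$ is a totally real finite extension of $F$. The extension $K_\infty/K$ is abelian, totally real, finite over $K^{\rm cyc}$ and unramified outside $\Sigma$. Its group is $\mathcal A=\Delta\times\Gamma'$, with $\Delta$ finite and $\Gamma'\cong\mathbb Z_p$. The Artin symbol of an ideal $\mathfrak a$ is $\sigma_{\mathfrak a}$.

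**(Z) Abelian zeta functions** [DR], [Se1]. Partial zeta values of $K$ at negative integers are rational. There is an element $\zeta_{\mathcal A}$ of the total fraction ring of $\Lambda(\mathcal A)$ such that $(1-g)\zeta_{\mathcal A}\in\Lambda(\mathcal A)$ for all $g\in\mathcal A$ and
$$\chi\kappa^k(\zeta_{\mathcal A})=L_\Sigma(\chi,1-k).$$
Here $\chi$ is any finite-order character of $\mathcal A$, and $k>0$ is any integer such that $\kappa^k$ factors through $\mathcal A$. Such $k$ are even, so these values are nonzero by the functional equation.

**(W) Wiles's theorem** [Wi, Thms. 1.3, 1.4], with the Euler factors at $\Sigma$ removed as usual (cf. [RW1]). Let $\chi$ be a character of $\Delta$ and $\Lambda_\chi=\mathbb Z_p[\chi][[\Gamma']]$. After inverting $p$, the element $\chi(\zeta_{\mathcal A})$ generates the fractional ideal
$$\prod_i\mathrm{char}_{\Lambda_\chi}\,H^i\big(\Lambda_\chi\otimes^L_{\Lambda(\mathcal A)}\mathcal C(K_\infty/K)\big)^{(-1)^{i+1}}.$$
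If $\chi$ has order prime to $p$, this holds without inverting $p$.

**(E) Eisenstein series** ([DR, §6], restricted to the diagonal). Let $\chi$ be a finite-order character of $\mathcal A$ and let $k\ge4$ be even. Put
$$G_{k,\chi}(q)=2^{-[K:\mathbb Q]}L_\Sigma(\chi,1-k)+\sum_{(\mathfrak a,\nu)}\chi(\sigma_{\mathfrak a})\,N\mathfrak a^{k-1}\,q^{\mathrm{Tr}_{K/\mathbb Q}\nu},$$
where $\mathfrak a$ runs over the integral ideals prime to $\Sigma$ and $\nu$ over the totally positive elements of $\mathfrak a$. This is an elliptic modular form of weight $k[K:\mathbb Q]$ on some $\Gamma_1(M)$. The prime factors of $M$ lie below $\Sigma$ or ramify in $K$. For $d>0$ prime to $M$, the diamond operator $\langle d\rangle$ acts on it by $\chi(\sigma_{d\mathcal O_K})$.

**(Q) The $q$-expansion principle** ([DI, §12.3], or [DR] over $\mathbb Q$). The diamond operators preserve the forms in $M_w(\Gamma_1(M))$ whose $q$-expansion lies in $\mathbb Z_{(p)}[[q]]$. The prime $p$ may divide $M$.

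**(I) Character theory** [Is, Ch. 8], [Se2, §§10, 16]. Let $G$ be finite, with character ring $R(G)$. By Brauer, $R(G)$ is spanned by characters induced from linear characters of nilpotent subgroups, and the decomposition map to Brauer characters is onto. By Solomon, there is a relation $m\cdot1_G=\sum n_i\,\mathrm{Ind}_{G_i}^G1$ with integer coefficients and $p\nmid m$, in which each $G_i$ is *$p$-hyperelementary*. This means that $G_i=C\rtimes P$, with $P$ a $p$-group and $C$ cyclic of order prime to $p$.

## 3. A Burnside ring

A *$p$-section* is a pair $(V,Z)$, where $V$ is a profinite group and $Z$ is an open normal subgroup of $p$-power index. The letters $U,W$ denote groups between $Z$ and $V$. The group $V$ acts by conjugation on the ring
$$\Omega=\prod_U\Lambda(U^{\rm ab}).$$

A *labelled set* is a finite $V/Z$-set $X$ together with labels $\lambda_U(x)\in U^{\rm ab}$, for all $U$ and all $x\in X^U$, such that
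$$\lambda_{gUg^{-1}}(gx)=g\lambda_U(x)g^{-1},\qquad \lambda_U(x)=\mathrm{ver}^W_U\lambda_W(x)\quad(U\le W,\ x\in X^W).$$
Here ver is the transfer. Put
$$[X]=\Big(\sum_{x\in X^U}\lambda_U(x)\Big)_U\in\Omega .$$
Let $B=B(V,Z)$ be the closed $\mathbb Z_p$-span of the elements $[X]$. Multiplying labels gives $[X][Y]=[X\times Y]$, so $B$ is a subring of $\Omega^V$. If $N\le Z$ is closed and normal in $V$, projection maps $B(V,Z)$ to $B(V/N,Z/N)$.

For $y\in W^{\rm ab}$, the set $V/W$ has a unique labelling with $\lambda_W(W)=y$. Every labelled set is a disjoint union of such orbits. Extending linearly and continuously in $y$ gives maps $t_W:\Lambda(W^{\rm ab})\to B$, with
$$t_W(y)_U=\sum_{gW\in(V/W)^U}\mathrm{ver}^{gWg^{-1}}_U(gyg^{-1}),\qquad t_{gWg^{-1}}(gyg^{-1})=t_W(y).\tag{1}$$
Their images are compact. Hence every $x\in B$ can be written as $\sum_Wt_W(y_W)$, with $W$ running over representatives of the conjugacy classes.

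The $W$-component of $t_W(y)$ is
$$\mathrm{tr}_W(y)=\sum_{g\in N_V(W)/W}gyg^{-1}.$$
The image $T_W$ of $\mathrm{tr}_W$ is an ideal in the ring of $N_V(W)$-invariants of $\Lambda(W^{\rm ab})$.

**Lemma 2.** *Let $x=\sum_Wt_W(y_W)$, and suppose that $x_U=0$ whenever $[V:U]<n$. Then $x_W=\mathrm{tr}_W(y_W)$ for every representative $W$ of index at most $n$.*

*Proof.* If $\mathrm{tr}_W(y)=0$ then $t_W(y)=0$, because $[N_V(W):W]\,t_W(y)=t_W(\mathrm{tr}_Wy)$ and $\Omega$ is torsion-free.

Now induct on $[V:W]$. A representative $W'$ of smaller index has $\mathrm{tr}_{W'}(y_{W'})=x_{W'}=0$, so it contributes nothing to $x$. Any other representative $W'\ne W$ has $(V/W')^W=\emptyset$, so it contributes nothing to $x_W$. ∎

Let $U$ be an open subgroup of a profinite group $G$, and let $a\in\Lambda(G)$. Define $\mathrm{Nr}_U(a)\in\Lambda(U^{\rm ab})$ to be the determinant of $a$ on the free $\Lambda(U^{\rm ab})$-module $\Lambda(G)\otimes_{\Lambda(U)}\Lambda(U^{\rm ab})$. On units this is the norm map of $K$-theory followed by abelianisation. For a linear character $\chi$ of $U$,
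$$\chi(\mathrm{Nr}_Ua)=\det(a\mid\mathrm{Ind}_U^G\chi).\tag{2}$$

**Lemma 3.** *Let $(V,Z)$ be a $p$-section with $V$ open in $G$. Then $\mathrm{Nr}(a):=(\mathrm{Nr}_Ua)_U$ lies in $B(V,Z)$ for all $a\in\Lambda(G)$.*

*Proof.* Since $\mathbb N$ is dense in $\mathbb Z_p$, we may assume that $a=g_1+\dots+g_m$ with $g_i\in G$. Let $X$ be the set of maps $s:G/Z\to\{1,\dots,m\}$ for which
$$\pi_s:x\mapsto g_{s(x)}x$$
is a permutation of $G$. The group $V/Z$ acts on $X$ by $(vs)(x)=s(xv)$.

If $s\in X^U$, then $\pi_s$ is an automorphism of the free right $U$-set $G$. After choosing coset representatives, it is a monomial matrix over $U$. Let $\lambda_U(s)\in U^{\rm ab}$ be the product of its nonzero entries, and let $\varepsilon_U(s)$ be the sign of $\pi_s$ on $G/U$. Neither depends on the choice. Since a determinant is linear in each column,
$$\mathrm{Nr}_U(a)=\sum_{s\in X^U}\varepsilon_U(s)\lambda_U(s).$$

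For $U\le W$ we claim that $\lambda_U=\mathrm{ver}^W_U\circ\lambda_W$ and $\varepsilon_U=\varepsilon_W$ on the group $W\wr\mathfrak S_{[G:W]}$ of automorphisms of the $W$-set $G$. All these maps are homomorphisms, so it suffices to check generators.

- On $\mathfrak S_{[G:W]}$ both labels are trivial, and $\varepsilon_U=\varepsilon_W^{[W:U]}=\varepsilon_W$ because $p$ is odd.
- On a factor $W$ the first identity is the definition of the transfer. Both signs are $1$ there, because $W/Z$ has odd order.

Finally, $\pi_{vs}(x)=\pi_s(xv)v^{-1}$. So the labels are compatible with conjugation and the sign is constant on orbits. Splitting $X$ according to the sign gives $\mathrm{Nr}(a)=[X^+]-[X^-]$. ∎

## 4. Determinants over a finite group

Let $G$ be finite, and let $f:R(G)\to\overline{\mathbb Q}_p^\times$ be a homomorphism commuting with $\mathrm{Gal}(\overline{\mathbb Q}_p/\mathbb Q_p)$. For $U\le G$ define $f_U\in\mathbb Q_p[U^{\rm ab}]^\times$ by
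$$\chi(f_U)=f(\mathrm{Ind}_U^G\chi)\qquad\text{for all linear characters }\chi\text{ of }U.$$
Call $f$ *admissible* if every $f_U$ lies in $\mathbb Z_p[U^{\rm ab}]^\times$ and $(f_U)_{Z\le U\le V}\in B(V,Z)$ for every $p$-section with $V\le G$. For $a\in\mathbb Z_p[G]^\times$ put $\mathrm{Det}(a)(\rho)=\det\rho(a)$.

**Theorem 4.** *The homomorphism $f$ is admissible if and only if $f=\mathrm{Det}(a)$ for some $a\in\mathbb Z_p[G]^\times$.*

*Proof.* Determinants are admissible by (2) and Lemma 3. We prove the converse by induction on $|G|$.

Admissibility passes to subgroups (compose $f$ with induction) and to quotients (compose $f$ with inflation). It is preserved by products, so we may multiply $f$ by any determinant. Units lift along surjections of semilocal rings. Let $\mathfrak m$ be the maximal ideal of $\overline{\mathbb Z}_p$.

**Step 1: we may assume that $f$ takes values in $1+\mathfrak m$.** Let $J\subset R(G)$ be spanned by the elements $\mathrm{Ind}_U^G(\chi-\chi')$, where $\chi\equiv\chi'\pmod{\mathfrak m}$ are linear characters. Since each $f_U$ is an integral unit, $f\bmod\mathfrak m$ is defined and is trivial on $J$.

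The group $J$ contains the kernel of the decomposition map [De, §1]. We recall why. By Brauer's theorem and the projection formula, $J$ is an ideal, and it suffices to treat $G=P\times N$ with $P$ a $p$-group and $p\nmid|N|$. Climbing a chain of subgroups with successive indices $p$ gives $\mathrm{Ind}_U^P\chi\equiv[P:U]\pmod J$ for linear $\chi$. So every virtual character is congruent to the inflation of its restriction to $N$. That restriction is zero on the kernel of the decomposition map.

Thus $f\bmod\mathfrak m$ is a Galois-equivariant homomorphism on Brauer characters. As $\mathbb F_p[G]/\mathrm{rad}$ is a product of matrix algebras over finite fields, this homomorphism is the determinant of a unit of that ring. Lift the unit to $\mathbb Z_p[G]$ and divide $f$ by its determinant.

**Step 2: we may assume that $G$ is $p$-hyperelementary.** Otherwise the groups $G_i$ in Solomon's relation are proper. By induction, $f\circ\mathrm{Ind}_{G_i}^G=\mathrm{Det}(a_i)$ with $a_i\in\mathbb Z_p[G_i]^\times$. The projection formula gives $f^m=\mathrm{Det}(\prod a_i^{n_i})$. By Step 1, $f$ is a limit of powers of $f^m$. Since $\mathrm{Det}(\mathbb Z_p[G]^\times)$ is compact, $f$ is a determinant.

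**Step 3: characters faithful on $C$.** Let $G=C\rtimes P$. For $D\le C$, let $e_D\in\mathbb Z_p[C]$ be the sum of the idempotents of the linear characters of $C$ with kernel $D$. These are orthogonal central idempotents of $\mathbb Z_p[G]$ with sum $1$.

It suffices to find, for each $D$, a unit $a_D$ whose determinant agrees with $f$ on the irreducible characters belonging to $e_D$. Then $\sum e_Da_D$ is the required unit. For $D\ne1$, apply the induction hypothesis to $G/D$. It remains to treat $e=e_1$.

Let $P_0$ be the centraliser of $C$ in $P$. Put $E=C\times P_0$ and $Q=G/E$. The group $Q$ acts freely on the faithful linear characters of $C$. This has two consequences. First, the irreducible characters belonging to $e$ have the form
$$\rho=\mathrm{Ind}_E^G\psi,\qquad\rho|_E=\sum_{q\in Q}\psi^q,\tag{3}$$
with $\psi$ irreducible. Second, there is $\theta\in e\mathbb Z_p[C]$ with $\sum_{q\in Q}\theta^q=e$. Indeed, surjectivity of the trace onto the invariants can be checked after an unramified extension of scalars, and $e\mathbb Z_p[C]$ then becomes the ring of functions on a free $Q$-set.

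**Step 4: $P_0$ abelian.** Let $\mathfrak r$ be the radical of the commutative ring $\mathbb Z_p[E]$. The element $f_E$ is $Q$-invariant, and lies in $1+\mathfrak r$ by Step 1. For $Q$-invariant $x\in e\mathfrak r^n$ we have
$$\prod_{q\in Q}(1+\theta^qx)\equiv1+x\pmod{e\mathfrak r^{2n}}.$$
Successive approximation gives $a\in\mathbb Z_p[E]^\times$ with $e\prod_qa^q=ef_E$. For $\rho$ as in (3), we get $\det\rho(a)=\psi(f_E)=f(\rho)$.

**Step 5: $P_0$ nonabelian.** Let $c_1,\dots,c_l$ be the central elements of order $p$ in $P_0$ that are commutators in $P_0$. There is at least one. Indeed, if $g$ lies in the second centre of $P_0$ but not in the centre, then $h\mapsto[h,g]$ is a nontrivial homomorphism to the centre.

The group $A=\langle c_1,\dots,c_l\rangle$ has exponent $p$, is central in $E$ and is normal in $G$. Let $I=(1-c_1,\dots,1-c_l)$ be the augmentation ideal of $\mathbb Z_p[A]$. By induction applied to $G/A$, we may assume that $f=1$ on $R(G/A)$. We work in $B(E,Z)$, where $Z=C\times A$.

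*(a) For $Z\le U\le E$ we have $f_U\in1+IT_U$.*

Write $(f_U-1)_U=\sum_Wt_W(y_W)$. This element maps to $0$ in $B(E/A,Z/A)$. By Lemma 2, the image of $y_W$ in $\mathbb Z_p[(W/A)^{\rm ab}]$ has trace zero. In a permutation module the kernel of the trace is spanned by differences of conjugate elements, and $t_W$ kills such differences. So we may take $y_W\in I\,\mathbb Z_p[W^{\rm ab}]$.

For $c\in A$ and $Z\le U\lneq W$ we have $\mathrm{ver}^W_U(c)=c^{[W:U]}=1$. Hence every term of (1) involving a transfer to a proper subgroup vanishes. So $f_W-1=\mathrm{tr}_W(y_W)\in IT_W$, and (a) follows by conjugation.

*(b) For the same $U$ we have $\log f_U\in IT_U$.*

For $c\in A$ we have $(1-c)^p\in p(1-c)\mathbb Z[A]$. Since $v_p(n!)\le (n-1)/(p-1)$, it follows that
$$(1-c)^n/n!\in(1-c)\mathbb Z_p[A]\qquad(n\ge1).\tag{4}$$
As $T_U$ is closed under multiplication, the multinomial theorem gives $x^n/n!\in IT_U$ for all $x\in IT_U$. Hence $\log(1+x)=\sum(-1)^{n-1}(n-1)!\,(x^n/n!)$ converges in $IT_U$.

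*(c) Put $\mathfrak d=p^{1/(p-1)}\mathfrak m$, so that $\exp$ and $\log$ are inverse isomorphisms between $\mathfrak d$ and $1+\mathfrak d$. Then $f(\mathrm{Ind}_E^G\psi)\in1+\mathfrak d$ for every irreducible character $\psi$ of $E$.*

Since $E$ is nilpotent, $\psi=\mathrm{Ind}_U^E\chi$ with $\chi$ linear. As $\psi$ is irreducible, $U$ contains the central subgroup $Z$. The value in question is $\chi(f_U)$.

If $U=E$, then $\chi(I)=0$ because $A\le[E,E]$, and the value is $1$. Otherwise $p$ divides $[N_E(U):U]$. Also $\chi\bmod\mathfrak m$ is invariant under $N_E(U)$, because $[E,E]$ is a $p$-group. So $\chi(T_U)\subset\mathfrak m$. Since $\chi(I)\subset p^{1/(p-1)}\overline{\mathbb Z}_p$, the claim follows from (a).

*(d) There is $\beta\in I\,\mathbb Z_p[E]$ with $\psi(\beta)=\log f(\mathrm{Ind}_E^G\psi)$ for all characters $\psi$ of $E$, extended linearly to the group ring.*

The right side is additive and Galois-equivariant in $\psi$. So it equals $\psi(\alpha)$ for a central element $\alpha=\sum\alpha_gg$ of $\mathbb Q_p[E]$.

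Fix $g\in E$, and let $U=\langle g,Z\rangle$, an abelian group. For each linear character $\chi$ of $U$, Frobenius reciprocity gives
$$\chi(\log f_U)=(\mathrm{Ind}_U^E\chi)(\alpha)=[E:U]\sum_{u\in U}\alpha_u\chi(u).$$
So the coefficient of $g$ in $\log f_U$ is $[E:U]\alpha_g$. In any element of $T_U$ the coefficient of $g$ is divisible by $[C_E(g):U]$, where $C_E(g)$ is the centraliser. By (b), $[E:C_E(g)]\alpha_g\in\mathbb Z_p$.

Summing over representatives of the conjugacy classes, put
$$\beta=\sum_g[E:C_E(g)]\,\alpha_g\,g\in\mathbb Z_p[E].$$
Then $\psi(\beta)=\psi(\alpha)$ for all $\psi$. All characters of $E/A$ vanish on $\beta$, so its image in $\mathbb Z_p[E/A]$ is a $\mathbb Z_p$-combination of differences of conjugate elements. Subtracting lifts of these differences puts $\beta$ in $I\,\mathbb Z_p[E]$ and changes no character value.

*(e) Exponentiation.*

Write $\theta\beta=\sum_i(1-c_i)b_i$ with $b_i\in\mathbb Z_p[E]$. Since $c_i$ is a commutator, there is $g_i\in P_0$ that is conjugate to $c_ig_i$ in $P_0$. So all characters of $E$ vanish on $(1-c_i)g_i\,\mathbb Z_p[C]$.

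Let $\bar b_i$ be the image of $b_i$ under $\mathbb Z_p[E]\to\mathbb Z_p[C]$, and put $b_i'=b_i-g_i\bar b_i$. Then $b_i'$ lies in the kernel of that map, so it is topologically nilpotent. By (4),
$$a=\prod_i\exp\big((1-c_i)b_i'\big)$$
converges to a unit of $\mathbb Z_p[E]$. In any representation, the eigenvalues of $(1-c_i)b_i'$ lie in $\mathfrak d$. Hence, for $\rho$ as in (3),
$$\mathrm{Det}(a)(\rho)=\exp\Big(\sum_{q\in Q}\psi^q(\theta\beta)\Big).$$
The element $\theta$ acts on the representations $\psi^q$ by scalars whose sum is $1$. By (d), $\psi^q(\beta)=\log f(\rho)$ for every $q$. So $\mathrm{Det}(a)(\rho)=\exp\log f(\rho)$, which equals $f(\rho)$ by (c). ∎

## 5. One-dimensional extensions

In this section $H$ is finite. For $U$ open in $\mathcal G$, put $F_U=F_\infty^U$ and $r_U=[F_U:\mathbb Q]$. Let $\zeta_U$ be the zeta function (Z) of the extension of $F_U$ with group $U^{\rm ab}$.

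Every open subgroup $U$ contains an open subgroup $\Gamma_0\cong\mathbb Z_p$ that is central in $\mathcal G$. Put $\Lambda_0=\Lambda(\Gamma_0)$. The rings $\Lambda$, $\Lambda(U)$ and $\Lambda(U^{\rm ab})$ are free of finite rank over $\Lambda_0$. In each of them, an element lies in the corresponding set $S$ exactly when multiplication by it has $\Lambda_0$-determinant prime to $p$. So localising at $S$ means inverting $\Lambda_0\setminus p\Lambda_0$, and $S$ consists of the elements that become units.

In particular, $\mathrm{Nr}_U$ extends to the localisations and maps $S$ to $S$. Also $1-g\in S$ for every $g\in U^{\rm ab}$ of infinite order, so $\zeta_U\in\Lambda(U^{\rm ab})_S$.

Fix a $p$-section $(V,Z)$ with $V$ open in $\mathcal G$, and put $B=B(V,Z)$.

**Proposition 5.** *There is $\omega\in B$, with all components in $S$, such that $\omega\cdot(\zeta_U)_U\in B$.*

*Proof.* Define $\mathcal E=\sum_{n\ge0}c_nq^n$ by
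$$c_0=(2^{-r_U}\zeta_U)_U,\qquad c_n=\Big(\sum_{(\mathfrak a,\nu)}N\mathfrak a^{-1}\,\sigma_{\mathfrak a}\Big)_U\quad(n\ge1).$$
In the $U$-component, $(\mathfrak a,\nu)$ runs over the pairs in (E) for the field $F_U$ with $[U:Z]\,\mathrm{Tr}_{F_U/\mathbb Q}\,\nu=n$. For $k\ge4$ divisible by $p-1$, we then have
$$\chi\kappa^k(\mathcal E_U)=G_{k,\chi}(q^{[U:Z]}).\tag{5}$$

*The nonconstant coefficients lie in $B$.* For $j\ge0$, consider the finite $V/Z$-set of triples $(\mathfrak A,\nu,z)$. Here $(\mathfrak A,\nu)$ is a pair for the field $F_Z$ with $\mathrm{Tr}_{F_Z/\mathbb Q}\,\nu=n$, and $z\in(\mathcal O_{F_Z}/\mathfrak A)^j$.

The extension $F_Z/F_U$ is unramified at the primes dividing $\mathfrak A$. So a triple is fixed by $U$ exactly when $\mathfrak A=\mathfrak a\mathcal O_{F_Z}$ for an ideal $\mathfrak a$ of $F_U$, with $\nu\in\mathfrak a$ and $z\in(\mathcal O_{F_U}/\mathfrak a)^j$. Give such a triple the label $\sigma_{\mathfrak a}\in U^{\rm ab}$. By class field theory, extension of ideals corresponds to the transfer, so we obtain a labelled set.

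Its class is $(\sum N\mathfrak a^{j}\sigma_{\mathfrak a})_U$. Taking $j=(p-1)p^m-1$ and letting $m\to\infty$ shows that $c_n\in B$.

*The constant term.* Fix an integer $d>1$ prime to $\Sigma$ and to the discriminant of $F_Z$. The tuple $\delta=(\sigma_{d\mathcal O_{F_U}})_U$ is the class of a labelled point, so $\delta\in B$. Its components have infinite order, since $\kappa^k(\delta_U)=d^{kr_U}$. The series $\mathcal E'=(1-\delta)\mathcal E$ has constant term $c_0'\in\Omega$, and its other coefficients lie in $B$. We claim that $(1-\delta)c_0'\in B$.

Since $B$ is closed, it suffices to show that $\phi(\delta c_0')=\phi(c_0')$ for every continuous additive map $\phi:\Omega\to\mathbb Z/p^m$ that kills $B$, with $m\ge1$. Write
$$\phi(x)=\sum_U\int\epsilon_U\,dx_U\bmod p^m,$$
with $\epsilon_U:U^{\rm ab}\to\mathbb Z$ locally constant. Put $k_U=(p-1)p^m[U:Z]$. Then $w=k_Ur_U$ is independent of $U$, and $\phi$ lifts to
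$$\Phi(x)=\sum_U\int\epsilon_U\,\kappa^{k_U}\,dx_U\in\mathbb Z_p .$$

Expand each $\epsilon_U$ in characters. By (5) and (E), the series $h=\Phi(\mathcal E')$ is a modular form of weight $w$ and of level prime to $d$, and
$$d^w\langle d\rangle h=\Phi(\delta\mathcal E').$$
The coefficients of $h$ are $p$-integral, and they are rational by (Z). All but the constant term $h_0=\Phi(c_0')$ are divisible by $p^m$.

By von Staudt's theorem, the level one Eisenstein series $E_w=1+\cdots$ is congruent to $1$ modulo $p^m$. So $h\equiv h_0E_w\pmod{p^m}$. Applying (Q) to $(h-h_0E_w)/p^m$ gives $\langle d\rangle h\equiv h_0E_w\pmod{p^m}$. Since $d^w\equiv1\pmod{p^m}$, comparing constant terms proves the claim.

Thus $(1-\delta)^2c_0\in B$. Finally, $(2^{r_U})_U\in B$, because it is the class of the set of subsets of $\mathrm{Hom}(F_Z,\mathbb R)$ with trivial labels. So $\omega=(1-\delta)^2$ has the required properties. ∎

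**Lemma 6.** *Let $u\in\Omega$, and let $b\in B$ have all its components in $S$. If $ub\in B$, then $u\in B$.*

*Proof.* Take $\Gamma_0\le Z$. The element $u$ is $V$-invariant, because $b$ and $ub$ are invariant and $b$ is a non-zero-divisor.

Suppose that $u_U=0$ whenever $[V:U]<n$, and let $W$ have index $n$. By Lemma 2, $u_Wb_W\in T_W$. There is $b'\in\Lambda(W^{\rm ab})$ with $s=b_Wb'\in\Lambda_0\setminus p\Lambda_0$. This $b'$ is necessarily $N_V(W)$-invariant, so $su_W\in T_W$.

The ring $\Lambda(W^{\rm ab})$ has a $\Lambda_0$-basis permuted by $N_V(W)$. It consists of the elements of $W^{\rm ab}$ whose image in $\Gamma$ lies in a fixed set of coset representatives for the image of $\Gamma_0$. Therefore $\Lambda(W^{\rm ab})/T_W$ is a direct sum of modules of the form $\Lambda_0$ or $\Lambda_0/p^i$. Multiplication by $s$ is injective on it, so $u_W=\mathrm{tr}_W(y_W)$ for some $y_W$.

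Subtract $t_W(y_W)$ from $u$, for one $W$ in each conjugacy class of index $n$. The result satisfies the same hypothesis and vanishes at all subgroups of index at most $n$. After finitely many steps we reach $0$. ∎

**Lemma 7.** *Suppose that $\mathcal C$ has $S$-torsion cohomology, and that $\xi\in\Lambda_S^\times$ satisfies $\partial\xi=-[\mathcal C]$. Then $u_U=\zeta_U/\mathrm{Nr}_U(\xi)$ is a unit of $\Lambda(U^{\rm ab})$ for every open subgroup $U$.*

*Proof.* This is the usual deduction of the abelian case from Wiles's theorem. By (K), $\partial\,\mathrm{Nr}_U(\xi)=-[\mathcal C(F_\infty^{[U,U]}/F_U)]$. Write $U^{\rm ab}=\Delta\times\Gamma'$. By (W), $\chi(u_U)\in\Lambda_\chi[1/p]$ for every character $\chi$ of $\Delta$. Hence
$$u_U\in\Lambda(U^{\rm ab})[1/p]\cap\Lambda(U^{\rm ab})_S=\Lambda(U^{\rm ab}).$$
Again by (W), $\chi(u_U)\in\Lambda_\chi^\times$ when $\chi$ has order prime to $p$. Every maximal ideal of $\Lambda(U^{\rm ab})$ is pulled back from such a ring $\Lambda_\chi$. So $u_U$ is a unit. ∎

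## 6. Proof of Theorem 1

Now $\mathcal G$ has any dimension.

**A characteristic element.** There is an exact sequence
$$H_2(H',\mathbb Z_p)\to X(F_\infty)_{H'}\to X(F_\infty^{H'}).$$
By the hypothesis $\mu=0$ and Nakayama's lemma, $X(F_\infty)$ is finitely generated over $\Lambda(H)$. So $[\mathcal C]\in K_0(\Lambda,\Lambda_S)$ is defined.

Its image in $K_0(\Lambda)$ vanishes, by a variant of the argument in [CFKSV, §3]. Represent $\mathcal C$ by a bounded complex $P^\bullet$ of finitely generated projective modules. Let $M$ be a simple right $\Lambda$-module; it is a finite $\mathbb F_p$-vector space. Under the diagonal action, $M\otimes_{\Lambda(H)}P^i$ is a free $\mathbb F_p[[\Gamma]]$-module of rank $\dim_{\mathbb F_p}(M\otimes_\Lambda P^i)$.

The complex $M\otimes_{\Lambda(H)}P^\bullet$ has finite cohomology, because the cohomology of $\mathcal C$ is finitely generated over the noetherian ring $\Lambda(H)$. So $\sum(-1)^i\dim(M\otimes_\Lambda P^i)=0$. As $M$ varies, these dimensions detect classes in $K_0(\Lambda)$.

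By (K), there is therefore $\xi\in\Lambda_S^\times$ with $\partial\xi=-[\mathcal C]$. Write $\xi=ab^{-1}$ with $a\in\Lambda$ and $b\in S$. Then $\Lambda/\Lambda a$ is $S$-torsion, so $a\in S$ as well.

**The discrepancy.** Let $\mathcal G'$ run over the one-dimensional quotients $\mathcal G/N$, with $N$ open in $H$ and normal in $\mathcal G$. Every finite quotient of $\mathcal G$, and every character $\kappa^r$ in the theorem, factors through all sufficiently large $\mathcal G'$. For $U$ open in $\mathcal G'$, Lemma 7 applied to the image of $\xi$ gives a unit
$$u_U=\zeta_U/\mathrm{Nr}_U(\xi)\in\Lambda(U^{\rm ab})^\times.$$

Let $\rho=\mathrm{Ind}_U^{\mathcal G'}\chi$ with $\chi$ linear of finite order. Suppose that $r>0$ and that $\kappa^r$ factors through $\mathcal G'$. Then (2), (Z) and the invariance of $L$-functions under induction give
$$\xi(\rho\kappa^r)\cdot\chi\kappa^r(u_U)=L_\Sigma(\rho,1-r)\ne0.\tag{6}$$
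By Brauer's theorem, $\xi(\rho\kappa^r)$ and $L_\Sigma(\rho,1-r)$ are therefore finite, nonzero and multiplicative in $\rho$, for all virtual Artin characters $\rho$.

Put $r_m=(p-1)p^m$, so that $\kappa^{r_m}\to1$. By (6) and Brauer's theorem, the limit
$$f(\rho)=\lim_{m\to\infty}\frac{L_\Sigma(\rho,1-r_m)}{\xi(\rho\kappa^{r_m})}$$
exists. It defines a homomorphism on virtual Artin characters with
$$f(\mathrm{Ind}_U^{\mathcal G'}\chi)=\chi(u_U).\tag{7}$$
Formula (7) shows that $f$ is Galois-equivariant.

**Existence.** Let $(V,Z)$ be a $p$-section with $V$ open in $\mathcal G'$. By Lemma 3 and Proposition 5,
$$(u_U)_U\cdot\omega\,\mathrm{Nr}(a)=\omega\,(\zeta_U)_U\cdot\mathrm{Nr}(b)\in B(V,Z).$$
The factor $\omega\,\mathrm{Nr}(a)$ lies in $B(V,Z)$ and has components in $S$. So $(u_U)_U\in B(V,Z)$ by Lemma 6.

Projecting and using (7), we see that $f|_{R(G)}$ is admissible for every finite quotient $G$ of $\mathcal G$. By Theorem 4, the compact sets
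$$\{v\in\mathbb Z_p[G]^\times:\mathrm{Det}(v)=f|_{R(G)}\}$$
are nonempty. They form an inverse system. Hence there is $v\in\Lambda^\times$ with $\det\rho(v)=f(\rho)$ for all Artin characters $\rho$.

Finite-order characters separate the elements of $\Lambda(U^{\rm ab})$. So (2) and (7) give $\mathrm{Nr}_U(v)=u_U$ for all $\mathcal G'$ and all $U$.

Put $\zeta=v\xi$. Then $\partial\zeta=-[\mathcal C]$. Equation (6) says that $\zeta(\rho\kappa^r)=L_\Sigma(\rho,1-r)$ whenever $\rho$ is induced from a linear character. Brauer's theorem extends this to all $\rho$.

**Uniqueness.** Two solutions differ by the image of some $y\in K_1(\Lambda)$. Since the $L$-values are nonzero, $y(\rho\kappa^{r_m})=1$ for all $\rho$ and $m$. Letting $m\to\infty$ gives $y(\rho)=1$ for all Artin characters $\rho$. The reduced norm is injective on $K_1(\mathbb Q_p[G])$, so $y$ maps into $SK_1(\mathbb Z_p[G])$ for every finite quotient $G$. The two solutions therefore agree in $K_1'(\Lambda_S)$. ∎
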